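\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\bar\gamma}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Higher-dimensional B\l{}ocki and $L^p$-Mahler conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
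\maketitle

\begin{abstract}
B\l{}ocki's conjectures on Bergman kernels of tube domains, and the $L^p$-Mahler conjectures that contain them as the case $p=1$, were proved in the plane by Mastrantonis and Rubinstein. We prove the non-symmetric $L^p$-Mahler conjecture in every dimension, with its equality case, for all sufficiently large and all sufficiently small $p$. We prove the symmetric one in dimension three for large $p$. In every dimension the cube and the simplex are shown to be strict local minimizers, uniformly in $p$, and this determines the equality cases in the plane. We also raise the known lower bounds for the normalized Bergman kernel from $(\pi^2/16)^n$ to $(2/\pi)^n$ for symmetric bodies, and from $4^{-n}$ to $(e/2\pi)^n$ in general. The global non-symmetric results use the recently announced solutions of the Mahler and strong slicing problems. B\l{}ocki's conjectures themselves remain open for $n\ge3$.
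\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the $L^p$-Mahler volumes of Berndtsson--Mastrantonis--Rubinstein \cite{BMR}. They connect the isotropic constant ($p\to0$), the Bergman kernel of a tube domain ($p=1$), and Mahler's volume product ($p=\infty$). Their minimum was determined in dimension two by Mastrantonis--Rubinstein \cite{MR24}. Since then, recent preprints have resolved both Mahler conjectures \cite{OAIsym,OAIgen} and the non-symmetric strong slicing conjecture \cite{OAIent}, which sit at the two ends of the scale. To our knowledge no case with $0<p<\infty$ and $n\ge3$ was known. We establish such cases in every dimension, and we improve the general estimates at $p=1$.

Throughout, $n\ge2$. We write $Q:=[-1,1]^n$, and $\Delta\subset\R^n$ is a regular simplex centered at the origin.

\subsection{B\l{}ocki conjectures}

Let $K\subset\R^n$ be a convex body with $0\in\inte K$, and let $\B_{T_K}$ be the Bergman kernel of $T_K:=\R^n+i\,\inte K$. Set
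\[
\B(K):=|K|^2\,\B_{T_K}(0,0).
\]
Nazarov \cite{Naz} derived the Bourgain--Milman inequality from the estimate $\B(K)\ge(\pi^2/16)^n$ for symmetric $K$. B\l{}ocki \cite{Bl14,Bl15} found another proof with the same constant; see also Berndtsson \cite{Bern}. Without symmetry, Mastrantonis--Rubinstein \cite{MR22} obtained $\B(K)\ge4^{-n}$ for bodies with barycenter at the origin. The expected sharp bounds are as follows.

\begin{conjecture}[\cite{Bl14,MR22}]\label{conjB}
For symmetric $K$, $\B(K)\ge\B(Q)=(\pi/4)^n$. In general, $\B(K)\ge\B(\Delta)$.
\end{conjecture}

We improve both exponential constants.

\begin{theorem}\label{thmBsym}
For a symmetric convex body $K\subset\R^n$, $\B(K)\ge(2/\pi)^n$.
\end{theorem}

\begin{theorem}\label{thmBgen}
For a convex body $K\subset\R^n$ with $0\in\inte K$, $\B(K)\ge(e/2\pi)^n$.
\end{theorem}

Numerically, the symmetric constant goes from $0.616\ldots$ to $0.636\ldots$, against the conjectured $0.785\ldots$. The general one goes from $0.25$ to $0.432\ldots$, against an expected $e^2/4\pi\approx0.588$ (cf.\ \cite{Mas}). The constant $2/\pi$ is the best that B\l{}ocki's method can give (Proposition \ref{propInd}).

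\subsection{\texorpdfstring{The $L^p$-Mahler conjectures}{The Lp-Mahler conjectures}}

For $p\in(0,\infty)$ let
\[
m_K(y):=\int_Ke^{\ip xy}\frac{dx}{|K|},\qquad h_{p,K}(y):=\frac1p\log m_K(py),\qquad \M_p(K):=|K|\int_{\R^n}e^{-h_{p,K}}.
\]
As $p\to\infty$, $h_{p,K}$ increases to the support function $h_K$. Hence $\M_p(K)$ decreases to $\M_\infty(K)=n!|K||K^\circ|$. The quantity
\[
\M_p^*(K):=\inf_{x\in\R^n}\M_p(K-x)
\]
is affine invariant. It equals $\M_p(K)$ if $K$ is symmetric or $K=\Delta$. The link with the previous subsection is the identity \cite{BMR,MR24}
\begin{equation}\label{eqBM}
\M_1(K)=(4\pi)^n\B(K).
\end{equation}
Thus Conjecture \ref{conjB} is the case $p=1$ of the following.

\begin{conjecture}[\cite{BMR}]\label{conjSym}
For $p\in(0,\infty)$ and a symmetric convex body $K\subset\R^n$, $\M_p(K)\ge\M_p(Q)$.
\end{conjecture}

\begin{conjecture}[\cite{BMR}]\label{conjGen}
For $p\in(0,\infty)$ and a convex body $K\subset\R^n$, $\M^*_p(K)\ge\M_p(\Delta)$.
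\end{conjecture}

The main theorems of \cite{MR24} are the case $n=2$; the equality cases were left open there. To state our results, let $P$ be either $\Delta$ or $Q$. When $P=Q$, all bodies are understood to be symmetric. Put
\[
\delta_P(K):=1-\max\big\{|K|/|P'|:\ P'\supset K\text{ is an affine image of }P\big\},
\]
where only linear images are used if $P=Q$. This is continuous in $K$, and vanishes exactly on simplices, respectively parallelepipeds.

\begin{theorem}\label{thmExt}
For every $n$ there are $0<p_-(n)\le p_+(n)<\infty$ and $c_n>0$ such that, if $p\le p_-(n)$ or $p\ge p_+(n)$, every convex body $K\subset\R^n$ satisfies
\[
\M_p^*(K)\ge\big(1+c_n\delta_\Delta(K)\big)\M_p(\Delta).
\]
In particular, Conjecture \ref{conjGen} holds for these $p$, with equality only for simplices.
\end{theorem}

\begin{theorem}\label{thm3}
Conjecture \ref{conjSym} holds for $n=3$ and all sufficiently large $p$, with equality only for parallelepipeds.
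\end{theorem}

Both rest on a local result that covers every $p$, and so includes Conjecture \ref{conjB} near $Q$ and near $\Delta$.

\begin{theorem}\label{thmLoc}
Let $P\in\{\Delta,Q\}$. There are $\delta_n,c_n>0$, depending only on $n$, such that for all $p\in(0,\infty)$ and all $K$ with $\delta_P(K)\le\delta_n$,
\begin{equation}\label{eqStab}
\M_p^*(K)\ge\big(1+c_n\delta_P(K)\big)\M_p(P).
\end{equation}
\end{theorem}

In the plane the smallness assumption can be removed, which strengthens the main theorems of \cite{MR24}.

\begin{theorem}\label{thm2}
For $n=2$, \eqref{eqStab} holds for all $p\in(0,\infty)$ and all $K$, with an absolute constant. In particular, triangles and parallelograms are the only minimizers in Conjectures \ref{conjB}, \ref{conjSym} and \ref{conjGen}.
\end{theorem}

Finally, Theorem \ref{thmBgen} is, by \eqref{eqBM}, the case $p=1$ of a bound whose exponential constant tends to the optimal value $e$ as $p\to\infty$.

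\begin{theorem}\label{thmAllp}
For $p\in(0,\infty)$ and a convex body $K\subset\R^n$,
\[
\M_p^*(K)\ge\Big(e\,(1+p)^{\frac{1+p}{2p}}\,p^{-\frac12}\Big)^n .
\]
\end{theorem}

\begin{remark}
These results fall short of the full conjectures. The thresholds $p_\pm(n)$ come from compactness and are not explicit, and we do not prove Conjecture \ref{conjB} for any $n\ge3$. As $p\to0$, Conjecture \ref{conjSym} implies the symmetric strong slicing conjecture, which is still open \cite{KM}. Theorems \ref{thmBgen}, \ref{thmExt} and \ref{thmAllp} use the preprints \cite{OAIgen,OAIent}; the other theorems do not.
\end{remark}

\subsection{Ideas from the proofs}

Sliding a vertex, as in \cite{MR24}, is a planar tool. Its three-dimensional version \cite{CLXX} passes from a polytope to its polar, and no such symmetry is available for finite $p$. We therefore argue differently.

Theorem \ref{thmBsym} starts from B\l{}ocki's bound for the Bergman kernel in terms of the Kobayashi indicatrix \cite{Bl14}. The indicatrix of a symmetric tube is a Minkowski average of the bodies $e^{it}K\subset\C^n$. Enclosing it in $\frac4\pi(K+iK)$, as in \cite{Bl14}, gives Nazarov's constant. We instead reach it from $K+iK$ by repeatedly doubling the number of rotations. Each doubling costs a cosine, and Vi\`ete's product yields $2/\pi$.

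Theorem \ref{thmAllp} is inspired by Klartag's deduction of Mahler's conjecture from strong slicing \cite{Kl}, in which a minimum principle compares two covariance matrices. The additional observation here is that the $p$-derivative of $p\log\M_p$ is essentially an entropy. The comparison then becomes a differential inequality in $p$.

For $p=\infty$, local minimality is due to Nazarov--Petrov--Ryabogin--Zvavitch \cite{NPRZ} for the cube and to Kim--Reisner \cite{KR} for the simplex. From these works we borrow the use of a good affine position and of supporting hyperplanes. For bounded $p$ we show that the first variation is positive by a correlation inequality for convex functions on a facet. As $p\to\infty$ the first variation controls only perturbations of size less than $1/p$, so a nonlinear estimate is needed to obtain a neighborhood independent of $p$. This uniformity is what allows the passage from $p=0$ and $p=\infty$ to Theorem \ref{thmExt}.

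\medskip
\noindent\textbf{Organization.}
Section \ref{secSym} proves Theorem \ref{thmBsym}, and Section \ref{secGen} proves Theorems \ref{thmAllp} and \ref{thmBgen}. Theorem \ref{thmLoc} occupies Section \ref{secLoc}, where bounded $p$ is treated in \S\ref{ssBdd} and large $p$ in \S\ref{ssLarge}. Theorems \ref{thmExt}, \ref{thm3} and \ref{thm2} are deduced in Section \ref{secGlob}. Appendix \ref{app} states the results quoted from the literature.

\section{Lower bound for the Bergman kernel with symmetry}\label{secSym}

Let $K$ be symmetric and let $\mathbb D$ be the unit disc. The Kobayashi indicatrix of $T_K$ at the origin is
\[
I_K:=\{\phi'(0):\ \phi:\mathbb D\to T_K\text{ holomorphic},\ \phi(0)=0\}.
\]
Since $\B_{T_K}(0,0)\ge1/|I_K|$ by Theorem \ref{qBl}, Theorem \ref{thmBsym} is a consequence of the next statement.

\begin{proposition}\label{propInd}
For a symmetric convex body $K\subset\R^n$, $|I_K|\le(\pi/2)^n|K|^2$. No constant smaller than $\pi/2$ works in all dimensions.
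\end{proposition}

\subsection{Averages of rotations}

Regard $K$ as a subset of $\C^n$ and put
\[
A_N:=\frac1N\sum_{j=0}^{N-1}e^{ij\pi/N}K,\qquad
A_\infty:=\Big\{\frac1{2\pi}\int_0^{2\pi}e^{-it}x(t)\,dt:\ x:[0,2\pi]\to K\text{ measurable}\Big\}.
\]
The support function of $A_\infty$ is the average of those of the bodies $e^{it}K$. Since $K=-K$, the support function of $A_N$ is a Riemann sum for this average, so $A_N\to A_\infty$. Also,
\begin{equation}\label{eqAN}
e^{i\pi/N}A_N=A_N,\qquad A_{2N}=\tfrac12\big(A_N+e^{i\pi/2N}A_N\big),\qquad |A_2|=4^{-n}|K|^2 .
\end{equation}

\begin{lemma}\label{lemI}
$|I_K|=4^n|A_\infty|$.
\end{lemma}

\begin{proof}
If $\phi$ is holomorphic on $\mathbb D$ and $r<1$, then
\[
r\phi'(0)=\frac i\pi\int_0^{2\pi}e^{-it}\,\mathrm{Im}\,\phi(re^{it})\,dt.
\]
As $A_\infty$ is closed and rotation invariant, $I_K\subset2A_\infty$. Conversely, replacing $x(t)$ by $\frac12(x(t)-x(t+\pi))$ does not change the integral defining $A_\infty$, so we may assume that $x$ has mean zero. For $\rho<1$, the Poisson extension of $\rho x$ is then the imaginary part of a holomorphic map $\mathbb D\to T_K$ vanishing at $0$. Thus $2\rho A_\infty\subset I_K$.
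\end{proof}

\begin{lemma}\label{lemDouble}
Let $A\subset\C^n$ be a convex body with $e^{2i\theta}A=A$, where $0<\theta<\pi/2$. Then
\[
\big|\tfrac12(A+e^{i\theta}A)\big|\le(\cos\theta)^{-n}|A|.
\]
\end{lemma}

\begin{proof}
Let $A':=e^{i\theta}A$. By Minkowski's theorem, $|A+tA'|=\sum_{k=0}^{2n}a_kt^k$ for $t\ge0$, with $a_k\ge0$. Multiplication by $e^{i\theta}$ interchanges $A$ and $A'$, so $a_k=a_{2n-k}$. Since $t^k+t^{2n-k}\ge2t^n$, we get
\[
|A+tA'|\ge t^n|A+A'|.
\]
On the other hand, $(\cos\theta)e^{i\theta}=\frac12(1+e^{2i\theta})$, so $(\cos\theta)A'\subset A$ by convexity. Taking $t=\cos\theta$ gives $(\cos\theta)^n|A+A'|\le|2A|$.
\end{proof}

\subsection{Proof of Proposition \ref{propInd}}

Apply Lemma \ref{lemDouble} to $A_2,A_4,A_8,\dots$. By \eqref{eqAN} and Vi\`ete's formula $\prod_{k\ge2}\cos(\pi/2^k)=2/\pi$,
\[
|A_\infty|\le(\pi/2)^n|A_2|=(\pi/8)^n|K|^2 .
\]
Lemma \ref{lemI} now gives the inequality.

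For optimality, let $K$ be the unit ball of $\ell_1^n$, where $n=Nm$ and $N\ge2$ is a power of two. By \eqref{eqAN} and the Brunn--Minkowski inequality, $|A_\infty|\ge|A_N|$. Let $\omega:=e^{i\pi/N}$. Split the coordinates into blocks of size $m$, labelled $k=0,\dots,N-1$. For $j$ in block $k$ take
\[
z_j=\pm(s_j\omega^k+t_j\omega^{k+1}),\qquad s_j,t_j>0.
\]
Each of the $N$ lines $\R\omega^k$ then carries $2m$ of the coefficients $s_j,t_j$. If on each line they add up to at most $1/N$, then $z\in A_N$. Different splittings and signs give disjoint sets, so
\[
|A_N|\ge\frac{n!}{(m!)^N}\Big(2\sin\frac\pi N\Big)^n\Big(\frac{N^{-2m}}{(2m)!}\Big)^N .
\]
Since $|K|=2^n/n!$, Stirling's formula gives
\[
\liminf_{m\to\infty}\big(|I_K|/|K|^2\big)^{1/n}\ge\frac N2\sin\frac\pi N,
\]
and the right side tends to $\pi/2$ as $N\to\infty$.\qed

\section{\texorpdfstring{Lower bound for $\M_p$}{Lower bound for Mp}}\label{secGen}

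\subsection{The logarithmic Laplace transform}

Fix a convex body $K$, and let $\Lambda(y):=\log\int_Ke^{\ip zy}dz$. Its Legendre transform $\Lambda^*$ is smooth on $\inte K$, tends to $\infty$ at $\partial K$, and satisfies $\Lambda^*\ge-\log|K|$.

For $x\in\inte K$ put $y_x:=\nabla\Lambda^*(x)$, and let $\mu^x$ be the probability measure on $K$ with density proportional to $e^{\ip z{y_x}}$. It has barycenter $x$, entropy $H(\mu^x)=-\Lambda^*(x)$, and covariance $(\nabla^2\Lambda^*(x))^{-1}$. Theorem \ref{qEnt} therefore gives
\begin{equation}\label{eqMA}
\tfrac12\log\det\nabla^2\Lambda^*\ge n+\Lambda^* .
\end{equation}
Define
\[
\Psi(p,x):=\log\int_{\R^n}e^{\ip xy-\Lambda(py)/p}\,dy,\qquad U(p,x):=p\Psi(p,x)-(1+p)\Lambda^*(x).
\]
These are smooth on $(0,\infty)\times\inte K$. Since $\M_p(K-x)=|K|^{1+1/p}e^{\Psi(p,x)}$,
\begin{equation}\label{eqMU}
p\log\M_p(K-x)\ge U(p,x).
\end{equation}

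\begin{lemma}\label{lemApriori}
$U(p,x)\ge-p\big(C_n+n\log\max(1,p)\big)$, where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\Lambda_x(w):=\log\int e^{\ip{z-x}w}d\mu^x(z)$. Substituting $py=y_x+pw$,
\[
\Psi(p,x)=\frac{\Lambda^*(x)}p+\log\int_{\R^n}e^{-\Lambda_x(pw)/p}\,dw .
\]
A log-concave variable of variance one has uniformly exponential tails. Hence $\Lambda_x\le1$ on the ellipsoid $\mathcal E:=\{w:\ip{\Cov(\mu^x)w}w\le c\}$, for an absolute constant $c>0$. As $\Lambda_x$ is convex and $\Lambda_x(0)=0$, we have $\Lambda_x(pw)\le p$ for $w\in\mathcal E/\max(1,p)$. Finally, $|\mathcal E|\ge c_ne^{\Lambda^*(x)}$ by \eqref{eqMA}.
\end{proof}

\subsection{\texorpdfstring{A differential inequality in $p$}{A differential inequality in p}}

\begin{lemma}\label{lemODE}
Let $0<\tau<1$, and suppose that $x$ minimizes $U(p,\cdot)+\tau\Lambda^*$. Then
\[
\partial_pU(p,x)\ge n+\frac n2\log\frac{1+p-\tau}p .
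\]
\end{lemma}

\begin{proof}
Let $W(y):=\Lambda(py)/p-\ip xy$, and let $\nu$ be the log-concave probability measure $e^{-W-\Psi}dy$. Then $H(\nu)=\Psi+\int W\,d\nu$ and $\nabla_x^2\Psi=\Cov(\nu)$. We have $p\,\partial_pW=\ip y{\nabla W}-W$, and $\int\ip y{\nabla W}d\nu=n$ by integration by parts. Therefore $p\,\partial_p\Psi=\int W\,d\nu-n$, that is,
\[
\partial_pU=H(\nu)-n-\Lambda^*(x).
\]
At a minimum point, $p\,\Cov(\nu)\ge(1+p-\tau)\nabla^2\Lambda^*(x)$. By Theorem \ref{qEnt} applied to $\nu$, and then by \eqref{eqMA},
\[
H(\nu)-n\ge\tfrac12\log\det\Cov(\nu)\ge\frac n2\log\frac{1+p-\tau}p+n+\Lambda^*(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thmAllp} and \ref{thmBgen}}

Let
\[
u(p):=\inf_{x\in\inte K}\big[U(p,x)+\tau(\Lambda^*(x)+\log|K|)\big].
\]
By Lemma \ref{lemApriori}, $\liminf_{p\to0}u(p)\ge0$. By the same lemma, when $p$ ranges over a compact interval the infimum is attained in a fixed compact subset of $\inte K$. Hence $u$ is locally Lipschitz, and wherever it is differentiable, $u'(p)=\partial_pU(p,x)$ for any minimizer $x$. Integrating Lemma \ref{lemODE} and letting $\tau\to0$, we obtain for every $x\in\inte K$
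\[
U(p,x)\ge np+\frac n2\int_0^p\log\frac{1+s}s\,ds=np+\frac n2\big[(1+p)\log(1+p)-p\log p\big].
\]
Since $\M_p(K-x)=\infty$ for $x\notin\inte K$, Theorem \ref{thmAllp} follows from \eqref{eqMU}. For $p=1$ it reads $\M_1(K)\ge(2e)^n$, which is Theorem \ref{thmBgen} by \eqref{eqBM}.\qed

\section{Local minimality of the cube and the simplex}\label{secLoc}

From now on $q:=1/p$. The letters $c,C$ denote positive constants that depend only on $n$, unless stated otherwise.

\subsection{Reduction to a boundary estimate}

Write $P=\bigcap_i\{\ip{b_i}x\le1\}$, with facets $F_i$ and facet centers $o_i$. Let $\delta:=\delta_P(K)$ be small. After an affine map, $K\subset P$ and $|K|=(1-\delta)|P|$. In this position $K\to P$ as $\delta\to0$, so we may assume $P/2\subset K$.

It is classical that each $o_i$ lies in $K$ (cf.\ \cite{Klee}). Indeed, otherwise some $\ell\in K^\circ$ has $\ip\ell{o_i}>1$. Replace $b_i$ by $(1-t)b_i+t\ell$, and do the same to the opposite facet if $P=Q$. The new polytope contains $K$, and its volume has negative derivative at $t=0$, contradicting the definition of $\delta$.

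Let $\sigma$ be the normalized surface measure on $\partial P$, and set
\[
\gamma(z):=\|z\|_K-1\quad(z\in\partial P),\qquad \e:=\max\gamma,\qquad \bg:=\int\gamma\,d\sigma .
\]
The function $\gamma$ is non-negative, convex on each facet, and zero at each $o_i$. Moreover $\e\to0$ as $\delta\to0$. Since $1-\delta=\int(1+\gamma)^{-n}d\sigma$, Jensen's inequality gives
\begin{equation}\label{eqVol}
\delta\le-\log(1-\delta)\le n\bg .
\end{equation}

Let $\mu_y$ be the probability measure on $P$ with density proportional to $e^{\ip xy}$. Let $Y$ be a random vector with density proportional to $m_P^{-q}$, and put
\[
G:=-q\,\E\log\mu_Y(K).
\]

\begin{lemma}\label{lemJensen}
$\log\big(\M_p^*(K)/\M_p(P)\big)\ge(1+q)\log(1-\delta)+G$.
\end{lemma}

\begin{proof}
We have $m_{K-x}(y)=e^{-\ip xy}m_P(y)\mu_y(K)/(1-\delta)$, so
\[
\M_p(K-x)/\M_p(P)=(1-\delta)^{1+q}\,\E\big[e^{q\ip xY}\mu_Y(K)^{-q}\big].
\]
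Apply Jensen's inequality, noting that $\E Y=0$ by the symmetries of $P$.
\end{proof}

Theorem \ref{thmLoc} will follow from two propositions, proved in \S\ref{ssBdd} and \S\ref{ssLarge}.

\begin{proposition}\label{propBdd}
For every $q_0>0$ there are $c,\e_0>0$, depending on $n$ and $q_0$, such that $(1+q)\log(1-\delta)+G\ge c\bg$ whenever $q\ge q_0$ and $\e\le\e_0$.
\end{proposition}

\begin{proposition}\label{propLarge}
There are $q_0,\e_0>0$, depending on $n$, such that $n\bg\le(1-\frac1{2n})G$ whenever $q\le q_0$ and $\e\le\e_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmLoc}]
Take $q_0$ from Proposition \ref{propLarge}, decreased so that $q_0\le1/4n$. For $q\le q_0$, \eqref{eqVol} gives
\[
(1+q)\log(1-\delta)+G\ge n\bg\Big(\frac1{2n}-q\Big)\ge\frac\bg4 .
\]
For $q\ge q_0$ use Proposition \ref{propBdd}. In both cases Lemma \ref{lemJensen} and \eqref{eqVol} yield $\M_p^*(K)/\M_p(P)\ge e^{c\bg}\ge1+c\delta/n$.
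\end{proof}

\subsection{\texorpdfstring{Bounded $p$: a correlation inequality}{Bounded p: a correlation inequality}}\label{ssBdd}

Let $F$ be a regular simplex or a cube of dimension $d\ge1$, with center $o$. A uniformly distributed point of $F$ can be written as
\begin{equation}\label{eqPolar}
z=o+R(\theta-o),
\end{equation}
where $\theta$ is uniform on $\partial F$, and $R\in[0,1]$ is independent of $\theta$ with $\mathbb P(R\le r)=r^d$.

\begin{lemma}\label{lemCorr}
Let $f,g$ be continuous convex functions on $F$, with $g$ invariant under the symmetry group of $F$. Then $\Cov(f,g)\ge0$. If $f\ge0$ and $f(o)=0$, then $\Cov(f,|z-o|^2)\ge c_F\,\E f$, where $c_F>0$ depends only on $F$.
\end{lemma}

\begin{proof}
Averaging $f$ over the group, we may assume it is invariant too. Decompose
\[
\Cov(f,g)=\E_\theta\Cov_R(f,g)+\Cov_\theta(\E_Rf,\E_Rg).
\]
Invariant convex functions are minimal at $o$, hence non-decreasing in $R$. The first term is thus non-negative by Chebyshev's inequality.

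The functions $\E_Rf$ and $\E_Rg$ are invariant and convex in $\theta$. The group permutes the facets of $F$ transitively, and the stabilizer of a facet is the full symmetry group of that facet. So the second term is a covariance of the same kind on one facet, and is non-negative by induction on $d$. (It vanishes for $d=1$.)

For the last assertion, $f/R$ is non-decreasing in $R$. Chebyshev's inequality for the law of $R$ weighted by $R$ gives $\E_R[fR^2]\ge\E_Rf\cdot\E R^3/\E R$. As $\E R^3/\E R-\E R^2=\frac2{(d+2)(d+3)}$, the first term is at least $c_F\E f$ when $g=|z-o|^2$.
\end{proof}

The first variation of $\log\M_p$ at $P$ is governed by
\[
g(x):=q\,\E\big[e^{\ip xY}/m_P(Y)\big]-q-1,\qquad x\in P .
\]

\begin{lemma}\label{lemg}
The function $g$ is invariant under the symmetries of $P$ and has mean zero on each facet. For $q\ge q_0$, it satisfies $cI\le\nabla^2g\le CI$ and $|g|+|\nabla g|\le C$ on $P$, with constants depending on $n$ and $q_0$.
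\end{lemma}

\begin{proof}
Invariance is clear. By convexity, $c\min(|y|^2,|y|)\le\log m_P(y)\le C|y|^2$. Hence, for $q\ge q_0$, the density of $Z:=\sqrt q\,Y$ lies between $ce^{-C|z|^2}$ and $Ce^{-c|z|}$. For $x\in P$,
\[
e^{-C|y|}\le e^{\ip xy}/m_P(y)\le C(1+|y|)^n,
\]
where the upper bound comes from $P\supset x+(P-x)/(1+|y|)$. The Hessian bounds now follow from $\nabla^2g(x)=\E[ZZ^Te^{\ip xY}/m_P(Y)]$.

The divergence theorem gives $\int e^{\ip zy}d\sigma(z)=m_P(y)+\frac1n\ip y{\nabla m_P(y)}$. Integration by parts gives $\E\ip Y{\nabla\log m_P(Y)}=n/q$. So $\int g\,d\sigma=0$, and by symmetry $g$ has mean zero on every facet. Together with $\nabla g(0)=0$ and the Hessian bound, this bounds $g$ and $\nabla g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBdd}]
Let $\delta':=\E\mu_Y(P\setminus K)$, so that $G\ge-q\log(1-\delta')$ by Jensen's inequality. Using $\log t\ge1-1/t$ twice,
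\[
(1+q)\log(1-\delta)+G\ge\log(1-\delta)+q\log\frac{1-\delta}{1-\delta'}\ge\frac{q(\delta'-\delta)-\delta}{1-\delta}=\frac1{1-\delta}\int_{P\setminus K}g\,\frac{dx}{|P|}.
\]
By Lemma \ref{lemg},
\[
\int_{P\setminus K}g\,\frac{dx}{|P|}=\int_{\partial P}\int_{1/(1+\gamma(z))}^1g(rz)\,nr^{n-1}dr\,d\sigma(z)\ge n\int\gamma g\,d\sigma-C\e\bg .
\]
On $F_i$, the function $g$ has mean zero, and $g-\frac c2|z-o_i|^2$ is convex and invariant. Both parts of Lemma \ref{lemCorr}, with $f=\gamma$, give $\int\gamma g\,d\sigma\ge c'\bg$. This suffices when $\e$ is small.
\end{proof}

\subsection{\texorpdfstring{Large $p$: estimates at the vertices}{Large p: estimates at the vertices}}\label{ssLarge}

Each vertex $v$ of $P$ lies on exactly $n$ facets, and the corresponding functions $u_i:=1-\ip{b_i}x$ are affine coordinates with origin $v$. In these coordinates $P$ is $\{u\ge0,\ \sum u_i\le n+1\}$ or $[0,2]^n$. If $y$ lies in the normal cone at $v$, write $qy=\sum s_ib_i$ with $s_i\ge0$. Then $\mu_y$ has density proportional to $e^{-\ip su/q}$ on $P$.

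The density of $qY$ is proportional to $e^{-h_{p,P}}$. As $q\to0$ it converges in $L^1$ to the density proportional to $e^{-h_P}$. Under this limit law the vertex $v$ is uniformly distributed and the $s_i$ are independent standard exponential variables.

Using \eqref{eqPolar} on each facet, let $\Sigma_\eta:=\{R>1-\eta\}\subset\partial P$. We estimate $\gamma$ separately on $\Sigma_\eta$ and on its complement.

\begin{lemma}\label{lemLayer}
If $q\le\eta\le1/2$, then $\int_{\Sigma_\eta}\gamma\,d\sigma\le C\eta\,G$.
\end{lemma}

\begin{proof}
Let $E_v$ be the event that $Y$ lies in the normal cone at $v$ with $s\in[1,2]^n$. Since $h_{1,P}\le h_{p,P}\le h_P$, it has probability at least $c$. On $E_v$, for each fixed $M$,
\begin{equation}\label{eqDens}
\mu_Y\text{ has density at least }c_Mq^{-n}\text{ on }P\cap B(v,Mq).
\end{equation}

\smallskip\noindent\emph{Case (i): $\e>q$.}
The maximum of $\gamma$ is attained at a vertex $v$. As $\|\cdot\|_K$ is $C$-Lipschitz, $K$ misses $B(v,c\e)$. On $E_v$, \eqref{eqDens} then gives $\mu_Y(K)\le1-c$. By scaling, $\int e^{\ip su/2q}d\mu_Y\le2^n$, so Markov's inequality gives $\mu_Y(K)\le2^ne^{-c\e/q}$ as well. Together these imply $-\log\mu_Y(K)\ge c\e/q$ on $E_v$. Thus $G\ge c\e$, while $\int_{\Sigma_\eta}\gamma\,d\sigma\le n\eta\e$.

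\smallskip\noindent\emph{Case (ii): $\e\le q$.}
The radial segments that make up $P\setminus K$ have length at most $Cq$. So by \eqref{eqDens}, for each fixed $M$,
\begin{equation}\label{eqGlin}
G\ge q\,\E\mu_Y(P\setminus K)\ge c_M\,q^{1-n}\sum_v\int_{B(v,Mq)}\gamma\,d\sigma .
\end{equation}
Let $H$ be an $(n-2)$-dimensional face of $F_i$, and let $H_R:=o_i+R(H-o_i)$ with $1-q<R<1$. Every $z\in H_R$ is a convex combination of the points $a+q(z-a)$, where $a$ runs over the vertices of $H_R$. Hence
\[
\gamma(z)\le\sum_a\gamma(a+q(z-a)).
\]
These points lie in $H_R$, within $Cq$ of vertices of $P$. Integrate over $z\in H_R$ and over $R$, and sum over $H$ and $i$. With \eqref{eqGlin} this gives
\[
\int_{\Sigma_q}\gamma\,d\sigma\le Cq^{2-n}\sum_v\int_{B(v,Cq)}\gamma\,d\sigma\le CqG .
\]
Finally, $\gamma$ is non-decreasing in $R$, so its average over $\Sigma_\eta$ is at most its average over $\Sigma_q$. Thus $\int_{\Sigma_\eta}\gamma\,d\sigma\le C(\eta/q)\int_{\Sigma_q}\gamma\,d\sigma\le C\eta G$.
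\end{proof}

For a vertex $v\in F_i$, put $z_{v,i}:=o_i+(1-\eta)(v-o_i)$. Let $\bar\beta$ be the average of $\gamma(z_{v,i})$ over all such pairs $(v,i)$.

\begin{lemma}\label{lemBulk}
Fix $\eta,\kappa\in(0,1/2]$. Then:

\smallskip\noindent (i) $\int_{\partial P\setminus\Sigma_\eta}\gamma\,d\sigma\le(1-\frac1n)\bar\beta$.

\smallskip\noindent (ii) $G\ge(1-\kappa)n\bar\beta-\kappa\bg$, provided $q$ and $\e$ are small in terms of $n,\eta,\kappa$.
\end{lemma}

\begin{proof}
(i) For $R\le1-\eta$, convexity and $\gamma(o_i)=0$ give
\[
\gamma(o_i+R(\theta-o_i))\le\frac R{1-\eta}\,\gamma\big(o_i+(1-\eta)(\theta-o_i)\big).
\]
The mean over $\theta$ of the last factor is at most its mean over the vertices of $F_i$. To see this, average it over the symmetries of $F_i$ and use that a convex function is maximal at a vertex. It remains to note that $\E[\frac R{1-\eta};R\le1-\eta]\le\frac{n-1}n$.

(ii) Fix $v$. For each $F_i\ni v$ let $\beta_i:=\gamma(z_{v,i})$, and choose $\ell_i\in K^\circ$ with $\ip{\ell_i}{z_{v,i}}=1+\beta_i$. The linear function $a_i:=\ip{\ell_i-b_i}\cdot$ satisfies $a_i\le\gamma$ on $F_i$ and $a_i(z_{v,i})=\beta_i\ge0$. As $a_i(o_i)\le0$, it follows that $a_i(v)\ge\beta_i$.

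A non-negative convex function is bounded on interior compact sets by a multiple of its integral. So $a_i\le\gamma\le C_\eta\bg$ on a fixed ball in $F_i$ centered at $z_{v,i}$. Since $a_i\ge0$ at the center, $|a_i|\le C_\eta\bg$ on this ball, and therefore $|\ell_i-b_i|\le C_\eta\bg$. In the coordinates $u$, the inequalities $\ip{\ell_i}x\le1$ thus imply
\[
Au\ge\beta\quad\text{componentwise on }K,\qquad\text{for a matrix $A$ with }\|A-I\|\le C_\eta\bg .
\]

Let $s\in[1/T,T]^n$. For $\e$ small we can choose $\lambda=1+C_{\eta,T}\bg$ so that $\lambda A^{-T}s\ge s$ componentwise, and so that $u':=(Au-\beta)/\lambda$ lies in $P$ whenever $u\in K$. Then
\[
\ip su=\ip{A^{-T}s}{\lambda u'+\beta}\ge\ip s{u'}+\ip s\beta/\lambda .
\]
Changing variables from $u$ to $u'$ gives $\mu_y(K)\le\lambda^n|\det A|^{-1}e^{-\ip s\beta/\lambda q}$, so
\[
-q\log\mu_y(K)\ge\ip s\beta/\lambda-C_{\eta,T}\,q\bg .
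\]
For all other $y$ the left side is non-negative. Now take expectations. Under the limit law of $qY$, the expectation of $\ip s\beta$ is $n\bar\beta$. So it suffices to choose first $T$ large, and then $q$ and $\e$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLarge}]
Choose $\eta$ so small that Lemma \ref{lemLayer} gives $n\int_{\Sigma_\eta}\gamma\,d\sigma\le G/4n$. By Lemma \ref{lemBulk}, for small $q$ and $\e$,
\[
n\bg\le\Big(1-\frac1n\Big)\frac{G+\kappa\bg}{1-\kappa}+\frac G{4n}.
\]
For $\kappa$ small in terms of $n$, this implies $n\bg\le(1-\frac1{2n})G$.
\end{proof}

\section{From local to global minimality}\label{secGlob}

\subsection{Proof of Theorem \ref{thmExt}}

By Theorem \ref{thmLoc} and John's theorem, it suffices to consider the compact family $\mathcal X$ of bodies with $B_2^n\subset K\subset nB_2^n$ and $\delta_\Delta(K)\ge\delta_n$. Let $\mathcal C(K):=|K|^2/\det\Cov(K)$. By Theorems \ref{qMah} and \ref{qEnt} and continuity, there is $c>0$ such that for all $K\in\mathcal X$,
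\begin{equation}\label{eqGap}
\M_\infty^*(K)\ge(1+2c)\M_\infty(\Delta),\qquad \mathcal C(K)^{1/2}\ge(1+2c)\,\mathcal C(\Delta)^{1/2}.
\end{equation}
We have $\M_p^*\ge\M_\infty^*$, and $\M_p(\Delta)\to\M_\infty(\Delta)$ as $p\to\infty$. Hence $\M_p^*\ge(1+c)\M_p(\Delta)$ on $\mathcal X$ for large $p$.

For small $p$, let $b$ be the barycenter of $K\in\mathcal X$. For any $x$,
\[
p^{n/2}\M_p(K-x)=|K|\int_{\R^n}\exp\Big(\frac{\ip{x-b}y}{\sqrt p}-\frac1p\log m_{K-b}(\sqrt p\,y)\Big)dy .
\]
By Taylor's formula, $\frac1p\log m_{K-b}(\sqrt p\,y)\le\frac12\ip{\Cov(K)y}y+C\sqrt p\,|y|^3$. This bound is even in $y$, so the linear term can be dropped using $\cosh\ge1$. Therefore
\[
p^{n/2}\M_p^*(K)\ge(2\pi)^{n/2}\mathcal C(K)^{1/2}-o(1)\quad\text{as }p\to0,\text{ uniformly on }\mathcal X .
\]
On the other hand, $p^{n/2}\M_p(\Delta)\to(2\pi)^{n/2}\mathcal C(\Delta)^{1/2}$ by dominated convergence, using the bounds on $\log m_\Delta$ from Lemma \ref{lemg}. By \eqref{eqGap}, $\M_p^*\ge(1+c)\M_p(\Delta)$ on $\mathcal X$ for small $p$. Since $\delta_\Delta\le1$, the proof is complete.\qed

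\subsection{Proof of Theorem \ref{thm3}}

Let $O\subset\R^3$ be the unit ball of $\ell_1^3$. Recall that $\M_\infty(O)=\M_\infty(Q)=64$. The main point is that these two bodies are separated at order $1/p$, even after perturbing $O$.

\begin{lemma}\label{lemOct}
Let $p\to\infty$ along a sequence, and let $K=K_p$ be symmetric bodies converging to $O$ in the Banach--Mazur distance. Then
\[
\liminf\,p\log\frac{\M_p(K)}{\M_p(Q)}\ge\frac12-\log\frac32>0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
If the theorem fails, there are $p\to\infty$ and symmetric bodies $K_p$, not parallelepipeds, with $\M_p(K_p)\le\M_p(Q)$. Then $\limsup\M_\infty(K_p)\le64$. By Theorem \ref{qIS}, a subsequence converges in the Banach--Mazur distance to $Q$ or to $O$. The first case contradicts Theorem \ref{thmLoc}, and the second contradicts Lemma \ref{lemOct}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemOct}]
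Let $\gamma_{\rm E}$ be Euler's constant. From $\M_p([-1,1])=4\int_0^\infty(py/\sinh py)^qdy=4(2p)^q(\Gamma(1+q)+o(q))$ and tensoriality,
\begin{equation}\label{eqCube}
\log\M_p(Q)=\log64+q\big(3\log p+\log8-3\gamma_{\rm E}\big)+o(q).
\end{equation}

For a symmetric body $L$, let $W_L$ have density proportional to $e^{-h_L}$. Jensen's inequality gives
\begin{equation}\label{eqJL}
\log\M_p(K)\ge\log\Big(\M_\infty(L)\frac{|K|}{|L|}\Big)+q\log|K|-q\,\E\log\int_Ke^{p(\ip x{W_L}-h_L(W_L))}dx .
\end{equation}
Write $O=\bigcap_F\{\ip{b_F}x\le1\}$. For generic $y$, let $v=v(y)$ be the vertex of $O$ maximizing $\ip\cdot y$. For an array $a=(a_{v,F})$ indexed by pairs $v\in F$, put
\[
\varphi_a(y):=\int_{\{\xi\,:\,\ip{b_F}\xi\le a_{v,F}\text{ for all }F\ni v\}}e^{\ip\xi y}\,d\xi .
\]
If $v=e_1$, then $\varphi_0(y)=4y_1/((y_1^2-y_2^2)(y_1^2-y_3^2))$. On this normal cone, under the law of $W_O$, the variable $y_1$ is Gamma distributed with shape $3$, and $y_2/y_1$, $y_3/y_1$ are uniform on $[-1,1]$. Hence
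\begin{equation}\label{eqPhi}
\E\log\varphi_0(W_O)=\log4-3\big(\tfrac32-\gamma_{\rm E}\big)+2(2-\log4)=3\gamma_{\rm E}-\tfrac12-\log4 .
\end{equation}

Normalize so that $O\subset K\subset(1+\e)O$, where $1+\e$ is the Banach--Mazur distance. Enclosing $K$ in the tangent cone of $(1+\e)O$ at $(1+\e)v$ gives, for $t>0$,
\begin{equation}\label{eqCone}
\int_Ke^{t(\ip xy-h_O(y))}dx\le t^{-3}e^{t\e h_O(y)}\varphi_0(y).
\end{equation}
Passing to a subsequence, there are two cases.

\smallskip\noindent\emph{Case (i): $p\e\to\infty$.}
Take $L=K$ in \eqref{eqJL}. The exponent is non-positive, so the integral increases if $p$ is replaced by $1/\e$, and again if $h_K$ is then replaced by $h_O$. By \eqref{eqCone}, the expectation in \eqref{eqJL} is at most $3\log\e+C$. By Theorem \ref{qKim}, $\log\M_\infty(K)\ge\log64+c\e$. With \eqref{eqCube},
\[
p\log\big(\M_p(K)/\M_p(Q)\big)\ge cp\e-3\log(p\e)-C\to\infty .
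\]

\smallskip\noindent\emph{Case (ii): $p\e$ is bounded.}
Take $L=O$. For $v\in F$ let
\[
\alpha_{v,F}:=\max\{\ip{b_F}x-1:\ x\in K,\ |x-v|\le\sqrt q\}\in[0,\e],
\]
attained at $x_{v,F}$. We may assume that $p\,\alpha_{v,F}\to a_{v,F}$. Let $\bar a$ be the average of the $a_{v,F}$.

Let $z\in F$ be at distance at least $C\sqrt q$ from $\partial F$. The ray through $z$ meets the triangle with vertices $x_{v,F}$, $v\in F$, at a point whose barycentric coordinates differ from those of $z$ in $F$ by $O(\sqrt q)$. Call the latter $z_v$. Then $1/\|z\|_K\ge1+\sum_vz_v\alpha_{v,F}-o(q)$, while $1/\|z\|_K\ge1$ on the rest of $F$. Integrating $\|z\|_K^{-3}$ over $\partial O$,
\begin{equation}\label{eqVolO}
\log(|K|/|O|)\ge3q\bar a+o(q).
\end{equation}

Next, substitute $x=v+q\xi$. The region $|\xi|>1/\sqrt q$ is negligible for fixed generic $y$, so
\[
\limsup\ p^3\int_Ke^{p(\ip xy-h_O(y))}dx\le\varphi_a(y).
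\]
By Pr\'ekopa's theorem, $\log\varphi_a(y)$ is concave in $a$. It is differentiable at $a=0$, because each of the four inequalities defines a facet of the cone. Thus
\[
\log\varphi_a(y)\le\log\varphi_0(y)+\sum_{F\ni v}c_F(y)\,a_{v,F},
\]
where the $c_F(y)\ge0$ are the partial derivatives at $0$. Translating along $v$ shows that $\sum_Fc_F(y)=h_O(y)$. Now $\E h_O(W_O)=3$, and the symmetries of $O$ act transitively on the pairs $v\in F$. So the last sum has expectation $3\bar a$.

By Fatou's lemma, with the majorant from \eqref{eqCone}, the expectation in \eqref{eqJL} is at most $-3\log p+\E\log\varphi_0(W_O)+3\bar a+o(1)$. The terms in $\bar a$ cancel against \eqref{eqVolO}. Using \eqref{eqPhi} and $|O|=4/3$,
\[
\log\M_p(K)\ge\log64+q\big(3\log p+\log\tfrac{16}3+\tfrac12-3\gamma_{\rm E}\big)+o(q).
\]
Subtracting \eqref{eqCube} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

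By Theorem \ref{thmLoc} we may assume $\delta_P(K)>\delta_2$. Since $\M_p^*$ is upper semicontinuous, being an infimum of continuous functions, we may also assume that $K$ is a polygon.

By Theorem \ref{qMR}, $1/\M_p^*$ is convex under Mahler sliding. So $\M_p^*$ is non-increasing in at least one of the two directions of sliding, all the way until a vertex (or an antipodal pair) disappears. Repeating this, we get a continuous path from $K$ to a triangle (or a parallelogram) along which $\M_p^*$ does not increase. Some body $K'$ on the path has $\delta_P(K')=\delta_2$. By Theorem \ref{thmLoc},
\[
\M_p^*(K)\ge\M_p^*(K')\ge(1+c_2\delta_2)\M_p(P)\ge\big(1+c_2\delta_2\,\delta_P(K)\big)\M_p(P).\qed
\]

\appendix
\section{Results quoted from the literature}\label{app}

\begin{theorem}[B\l{}ocki \cite{Bl14}]\label{qBl}
For a convex domain $\Omega\subset\C^n$ and $w\in\Omega$,
\[
\B_\Omega(w,w)\ge\big|\{\phi'(0):\ \phi:\mathbb D\to\Omega\text{ holomorphic},\ \phi(0)=w\}\big|^{-1}.
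\]
\end{theorem}

\begin{theorem}[OpenAI {\cite[Theorems 1.1 and 1.2]{OAIent}}]\label{qEnt}
Every log-concave probability density $f$ on $\R^n$ satisfies
\[
H(f):=-\int f\log f\ge n+\tfrac12\log\det\Cov(f).
\]
Every convex body satisfies $\mathcal C(K)\ge\mathcal C(\Delta)$, with equality only for simplices.
\end{theorem}

\begin{theorem}[OpenAI \cite{OAIgen}]\label{qMah}
Every convex body $K\subset\R^n$ satisfies $\M^*_\infty(K)\ge\M_\infty(\Delta)$, with equality only for simplices.
\end{theorem}

\begin{theorem}[Iriyeh--Shibata \cite{IS}]\label{qIS}
Every symmetric convex body $K\subset\R^3$ satisfies $\M_\infty(K)\ge64$, with equality only for linear images of $Q$ and $O$.
\end{theorem}

\begin{theorem}[Kim \cite{Kim}; see also \cite{NPRZ}]\label{qKim}
If a symmetric convex body $K\subset\R^n$ is at Banach--Mazur distance $1+\e$ from the cross-polytope, and $\e$ is small in terms of $n$, then $\M_\infty(K)\ge(1+c_n\e)4^n$.
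\end{theorem}

\begin{theorem}[Mastrantonis--Rubinstein {\cite[Lemmas 4.1 and 5.1]{MR24}}]\label{qMR}
Let $p\in(0,\infty)$. Move one vertex of a convex polygon with at least four vertices, at constant speed and parallel to the segment joining its two neighbors. Then $1/\M_p^*$ is a convex function of time as long as the polygon stays convex. The same holds when two antipodal vertices of a symmetric polygon with at least six vertices are moved symmetrically.
\end{theorem}

\end{document}
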